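# Achieving the Capacity of Arbitrarily Varying Channels in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract**—We give a polynomial-time encoder and decoder that achieve the Csiszár–Narayan capacity of a general discrete arbitrarily varying channel, with cost constraints on both sender and jammer and without shared randomness. The gap to capacity can be made inverse polynomial in the blocklength $N$ while the error probability is $2^{-\sqrt N}$. The code is drawn once, in public, by a randomized polynomial-time algorithm. The scheme runs a polarization-based randomness extractor in reverse, so that under a random key each codeword is exactly i.i.d. A decoder holding a wrong key can then produce essentially only one false message, which an additive test rejects. We compare the scheme with the method of Guruswami and Smith for bit flips and illustrate it on the adder channel.

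## I. Introduction

Arbitrarily varying channels (AVCs), introduced by Blackwell, Breiman and Thomasian [1], model a link disturbed by a jammer who knows the code but does not observe the transmission. Csiszár and Narayan [2] determined their capacity under cost constraints in 1988. Their proof uses an unstructured codebook and exhaustive decoding, both of exponential complexity.

Efficient codes are known in special cases. If sender and receiver share a key, a secret permutation makes the jamming look random [3], [4]. If the jammer is unconstrained and the capacity is positive, the key can be sent in a short prefix, following Ahlswede [5]. Under a state constraint this can fail, because the jammer may spend its whole budget on the prefix. Guruswami and Smith [6] overcame the problem for bit flips by hiding the key inside the codeword. Dey, Jaggi, Langberg, Sarwate and Zhang [7] gave efficient codes for AVCs that satisfy a strengthened nonsymmetrizability condition; see [8] for a survey. To our knowledge, achieving the capacity of a general AVC in polynomial time has remained open. The obstacle is that a general jammer can imitate the sender and announce a key of its own.

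Here we solve this problem. Let $W(y|x,s)$ be a channel with finite input, state and output alphabets $\mathcal X,\mathcal S,\mathcal Y$. Let $g$ and $l$ be cost functions on $\mathcal X$ and $\mathcal S$ with minimum zero, and let $\Gamma,\Lambda>0$. Codewords must satisfy $\sum_i g(x_i)\le N\Gamma$. A state sequence is *admissible* if $\sum_i l(s_i)\le N\Lambda$. We write $g(P)$ and $l(Q)$ for expected costs and put $W_Q(y|x)=\sum_sQ(s)W(y|x,s)$.

A kernel $J(s|x')$ *symmetrizes* $W$ if $\sum_sJ(s|x')W(y|x,s)$ is symmetric in $x$ and $x'$ for every $y$. Let $\Lambda_0(P)$ be the minimum of $\sum_{x',s}P(x')J(s|x')l(s)$ over such kernels, or $\infty$ if there are none. We assume throughout that
$$\max_{g(P)\le\Gamma}\Lambda_0(P)>\Lambda. \tag{1}$$
By [2], the capacity of deterministic codes, for error probability averaged over messages and maximized over admissible states, is then
$$C=\max_{\substack{g(P)\le\Gamma\\ \Lambda_0(P)\ge\Lambda}}\ \min_{l(Q)\le\Lambda}I(P,W_Q)>0. \tag{2}$$
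If (1) is strictly reversed, the capacity is zero. In the case of equality the capacity is not determined in [2], and we do not treat it.

Our codes have two parameters: a sufficiently large power of two $L$, and a blocklength $N$ that is a multiple of $L^{12}$ with $L^{40}\le N\le 2^L$. For an absolute constant $\alpha>0$ they achieve
$$\text{rate}\ \ge C-3L^{-\alpha},\qquad \text{error probability}\ \le 2^{-N/L^{36}},$$
and construction, encoding and decoding all take time polynomial in $N$. Taking $N=L^{72}$ gives gap $3N^{-\alpha/72}$ and error $2^{-\sqrt N}$. The error bound holds on average over messages with a deterministic encoder, and for every message if the encoder may toss private coins.

The starting point is the shaper of Sutter, Renes, Dupuis and Renner [9]. They run a polarization extractor backwards to turn uniform bits into a nearly i.i.d. string, and so reach the optimal input distribution of a memoryless channel with polar codes [10]. We give the shaper a second job. With a random dither, it can make the codeword of every fixed message *exactly* i.i.d. A decoder that holds the wrong key then sees independent symbols. By concentration of measure, it has essentially only one possible output, and that output does not depend on the transmitted codeword. Such a fixed impostor loses a simple additive test against the true codeword. The key therefore need not be authenticated, and a short list of possible keys is enough.

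Section II constructs the shaper and an inner code, and Section III describes the full scheme. Section IV establishes its rate and Section V its reliability under a random key. Section VI removes the shared randomness, and Section VII bounds the complexity. Sections VIII and IX contain a comparison with earlier methods and some further remarks.

## II. Exact Shaper and Inner Code

The channel and its constraints are fixed and rational. Implied constants, and the positive constants denoted $c$, may depend on them. All estimates are for sufficiently large $L$. Logarithms are binary.

Let $G_L=\bigl(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\bigr)^{\otimes\log L}$. For a bit with posterior probability $\pi$, the Bhattacharyya parameter is $Z=2\,\mathsf E\sqrt{\pi(1-\pi)}$. It bounds both the conditional entropy and $\mathsf E\min(\pi,1-\pi)$ from above. We use polarization in the following form.

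**Fact 1.** *There are absolute constants $a\in(0,\frac12]$ and $L_0$ with the following property. Let $(A^L,B^L)$ be i.i.d. copies of a pair $(A,B)$ with $A$ binary and $B$ finite, let $L\ge L_0$, and let $U^L=A^LG_L$. Then $Z(U_i|U^{i-1},B^L)\le L^{-20}$ for all but at most $LH(A|B)+L^{1-a}$ indices $i$.*

This follows from the moderate-deviations bound of [11], whose constants do not depend on the channel. One applies it to the symmetric channel $t\mapsto(t\oplus A,B)$, which has capacity $1-H(A|B)$ and the same Bhattacharyya parameters. We set $\alpha=a/4$.

Write the letters of $\mathcal X$ as $b$-bit strings and put $\nu=bL$. Let $X^L$ be i.i.d. with law $P$. Applying $G_L$ to each of its $b$ bit planes and concatenating the results gives a string $U^\nu$ that determines $X^L$. If $Y^L$ is the output of a memoryless channel $V$, define
$$p_i=\Pr[U_i=1\mid U^{i-1}],\qquad \pi_i=\Pr[U_i=1\mid U^{i-1},Y^L].$$
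Both are computed by the usual successive cancellation recursion [12], with the earlier planes as side information.

**Definition 1.** The *shaper* takes data bits $d_1,\dots,d_\nu$ and dithers $\theta_1,\dots,\theta_\nu\in[0,1)$. For $i=1,\dots,\nu$ it sets
$$\vartheta_i=\theta_i+d_i/2 \bmod 1,\qquad U_i=\mathbf 1[\vartheta_i<p_i],$$
and it outputs the corresponding $X^L$. Position $i$ is *open* if the two values of $d_i$ give different $U_i$. It is *confident* if $\min(\pi_i,1-\pi_i)\le L^{-10}$. It is *usable* if it is both.

This is the shaper of [9], related to the constructions in [13], [14], except that no index set is chosen in advance. A receiver who knows the dithers and $U^{i-1}$ can tell whether position $i$ is usable. If it is, the receiver can guess $U_i$ and hence $d_i$.

**Lemma 1.** *For fixed data and independent uniform dithers, $X^L$ is exactly i.i.d. with law $P$. If it is sent over $V$, the expected number of usable positions is at least $L\,I(P,V)-O(L^{1-a/2})$.*

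*Proof.* The $\vartheta_i$ are independent and uniform, so each $U_i$ has the correct conditional law. This proves the first claim.

Position $i$ is open with probability $1-\mathsf E|1-2p_i|$. Apply Fact 1 to each plane, conditioned on the earlier planes. Outside a set $\mathcal R$ of at most $LH(X)+bL^{1-a}$ indices, we have $H_i:=H(U_i|U^{i-1})\le L^{-20}$. Since $\sum_iH_i=LH(X)$, it follows that
$$|\mathcal R|\ge LH(X)-1,\qquad \sum_{i\in\mathcal R}(1-H_i)\le bL^{1-a}+1.$$
Pinsker's and Jensen's inequalities give $\mathsf E|1-2p_i|\le\sqrt{2(1-H_i)}$. By Cauchy–Schwarz, the expected number of open positions is at least $LH(X)-O(L^{1-a/2})$.

Now apply Fact 1 with $Y$ added to the side information. All but $LH(X|Y)+bL^{1-a}$ indices have $\mathsf E\min(\pi_i,1-\pi_i)\le L^{-20}$. By Markov's inequality, each of these fails to be confident with probability at most $L^{-10}$. Subtracting the expected number of positions that are not confident proves the second claim. ∎

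Which positions are usable depends on the jammer. We deal with this by the staircase arrangement of Hassani and Urbanke [15]. A *frame* consists of $L^2$ shaper blocks with independent dithers, and so has $L^3$ channel symbols. Position $i$ of block $j$ is placed in *column* $i+j$. There are $L^2-\nu+1$ full columns, each holding one position of every index $i$, all from different blocks.

Fix an integer $k$ with
$$C-2L^{-\alpha}\le k/L\le C-L^{-\alpha}.$$
Each full column carries a vector $v\in\mathbb F_2^k$. Its data bits are $Av$, where $A$ is a uniformly random $\nu\times k$ matrix, independent for each column. All other data bits are zero. A frame thus carries $\kappa=k(L^2-\nu+1)$ bits.

A decoding *run* assumes a channel $V$ and visits the columns in order. In a full column it guesses the data bits at the usable positions and solves the resulting linear system for $v$. It aborts if fewer than $k+\sqrt L$ positions are usable, or if there is no solution. Otherwise it takes a solution and regenerates all the $U$'s of the column with the shaper. A position whose posterior is undefined under $V$ counts as not confident.

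The *frame decoder* makes one run for each $V=W_{Q'}$, where the entries of $Q'$ are multiples of $L^{-6}$. It returns the result of the first run that does not abort, or zero if all of them abort.

**Lemma 2.** *Suppose that $I(P,W_Q)\ge C-L^{-1/2}$. For any fixed content, a frame sent over the memoryless channel $W_Q$ is decoded wrongly with probability at most $1/L$. The probability is over dithers, matrices and noise.*

*Proof.* For an assumed channel $V$ and a full column, let $S$ be the set of usable positions and $e$ the vector of guessing errors on $S$, both computed from the true earlier $U$'s. The pair $(S,e)$ is a function of the $\vartheta$'s and the channel output. These are independent of the matrices, because the $\vartheta$'s are uniform whatever the data bits are.

A run accepts its first wrong solution only if $|S|\ge k+\sqrt L$ and $A_Sv'=e$ for some $v'\ne0$. This has probability at most $2^{-\sqrt L}$. There are polynomially many runs and columns, so some run accepts a wrong solution with probability at most $L^{O(1)}2^{-\sqrt L}$.

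It remains to find a run that does not abort. Choose a grid point $Q'$ with $\|Q-Q'\|_1\le L^{-5}$ and let $V=W_{Q'}$. By continuity, $I(P,V)\ge C-2L^{-1/2}$. Replacing the true channel by $V$ changes the probability of any event in a frame by at most $L^3L^{-5}$.

Under $V$, Lemma 1 gives $\mathsf E|S|\ge k+\sqrt L+\frac12L^{1-\alpha}$. The positions of a column belong to independent blocks. By Hoeffding's inequality, $|S|<k+\sqrt L$ therefore has probability at most $\exp(-L^{1-2\alpha}/2b)$. Each of the $bL^3$ positions is confident and wrongly guessed with probability at most $L^{-10}$. If none of these events occurs in the frame, and no wrong solution is accepted, the run succeeds. The total failure probability is $O(L^{-2})$. ∎

## III. Coding Scheme

Besides $P$, the scheme uses two score functions $\sigma(x,x',y)$ and $\chi(x,y)$ and a threshold $\eta$. All of these are chosen in Section IV. The function $\sigma$ is antisymmetric in $x$ and $x'$. We call a word *typical* if each of its letter frequencies is within $L^{-3}$ of $P$.

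We begin with a code that uses a key. Let $M=N/L^3$ and $\rho=L^{-5}$. A *key* $\omega$ consists of the dithers and matrices of $M$ frames, a permutation of the $N$ positions, and a set $\mathcal O$ of positions. In an *ideal key* these are all independent: the dithers, matrices and permutation are uniform, and $\mathcal O$ contains each position independently with probability $\rho$.

A message $m$ is encoded with a Reed–Solomon code over $\mathbb F_{2^\kappa}$ of length $M$ and dimension $M-9M/L$. Such a code exists because $M\le2^L\le2^\kappa$. Each symbol fills one frame, and the $N$ resulting channel symbols are permuted. We call the result $\bar x(\omega,m)$. By Lemma 1, for every fixed $m$ and an ideal key, this word is i.i.d. with law $P$.

The keyed decoder $D_\omega$ undoes the permutation and decodes each frame. It returns the message whose Reed–Solomon codeword is within distance $3M/L$ of the result, or $\bot$ if there is none. For every key it has a margin:
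$$d_H(y,y')\le 3M/L,\quad D_\omega(y)\ne\bot,\quad D_\omega(y')\ne\bot\quad\Longrightarrow\quad D_\omega(y)=D_\omega(y'). \tag{3}$$
Indeed, $y$ and $y'$ differ in at most $3M/L$ frames. The two Reed–Solomon codewords are then within distance $9M/L$, which is less than the minimum distance.

To dispense with the shared key, we use a public family of keys $\omega_r$, indexed by *labels* $r\in\{0,1\}^\lambda$ with $\lambda=\lfloor N/L^{35}\rfloor$. Section VI specifies this family.

The label is announced by a *beacon* $w(r)\in\mathcal X^N$. Let $\mathbb F$ be the field with $2^{\lceil\log N\rceil}$ elements, and let $T:\mathbb F\to\mathcal X^{L^{12}}$ be a public, uniformly random table. View $r$ as a polynomial over $\mathbb F$ of degree less than $\lambda$ with binary coefficients. Evaluate it at $N/L^{12}$ fixed distinct points and apply $T$ to each value. The concatenation is $w(r)$.

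**Encoder.** To send $(r,m)$, compute $\bar x(\omega_r,m)$ and overwrite it with $w(r)$ on the set $\mathcal O$ of $\omega_r$. If the result violates the input constraint, send a word of cost zero instead.

**Decoder.** On receiving $y$, proceed in three steps.

1. List all labels $r'$ with $\sum_i\chi(w_i(r'),y_i)\ge\eta N$.
2. For each listed label compute $m'=D_{\omega_{r'}}(y)$. The pair $(r',m')$ is a *candidate* if $m'\ne\bot$ and its word $\bar x(\omega_{r'},m')$ is typical.
3. Say that a word $x$ *beats* $x'$ if $\sum_i\sigma(x_i,x_i',y_i)>0$. Output the candidate whose word beats those of all other candidates, if there is one.

By antisymmetry, at most one candidate can win in step 3.

## IV. Achieving Capacity

We now choose the input distribution and the scores. The score $\sigma$ comes from the linear programming dual of the definition of $\Lambda_0$. For $\phi(x,x',y)$ antisymmetric in $x$ and $x'$, put
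$$f(x')=\min_s\Big[P(x')l(s)+\sum_{x,y}\phi(x,x',y)W(y|x,s)\Big],\qquad F(P,\phi)=\sum_{x'}f(x'). \tag{4}$$

**Lemma 3.** *There are $P$ and an antisymmetric $\phi=O(1)$, with entries that are multiples of $L^{-2}$, such that*
$$\min_xP(x)\ge c/L,\qquad g(P)\le\Gamma-c/L,\qquad F(P,\phi)\ge\Lambda+c/L,$$
*and $I(P,W_Q)\ge C-O(L^{-1}\log L)$ whenever $l(Q)\le\Lambda$.*

*Proof.* A kernel $J$ symmetrizes $W$ exactly when
$$\sum_{x,x',y,s}\phi(x,x',y)J(s|x')W(y|x,s)=0$$
for all antisymmetric $\phi$. Using $\phi$ as the Lagrange multiplier, linear programming duality gives $\Lambda_0(P)=\sup_\phi F(P,\phi)$. The supremum is attained when it is finite.

Let $P^*$ attain (2), and choose $\phi^*$ with $F(P^*,\phi^*)\ge\Lambda$. By (1) and the continuity of $F$, there are also $P^\circ$ and $\phi^\circ$ such that $P^\circ$ has full support, $g(P^\circ)<\Gamma$, and $F(P^\circ,\phi^\circ)>\Lambda$. Take
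$$(P,\phi)=(1-1/L)(P^*,\phi^*)+(1/L)(P^\circ,\phi^\circ).$$
The function $F$ is jointly concave, being a sum of minima of linear functions. The three displayed inequalities of the lemma follow. Rounding to the grid changes their left sides by only $O(L^{-2})$. The last claim follows from $\|P-P^*\|_1=O(1/L)$ and the continuity of entropy. ∎

We set
$$\sigma(x,x',y)=\frac{\phi(x,x',y)}{P(x)P(x')}=O(L^2).$$

To choose $\chi$, observe that no $W_Q$ with $l(Q)\le\Lambda$ is independent of its input. Otherwise $J(s|x')=Q(s)$ would symmetrize $W$ at cost at most $\Lambda$, contradicting (1). The polytope of these $W_Q$ can therefore be strictly separated from the subspace of matrices that do not depend on $x$. This gives a rational $\chi$ with $|\chi|\le1$ and a rational constant $c_1>0$ such that
$$\sum_x\chi(x,y)=0\ \text{ for all }y,\qquad \frac1{|\mathcal X|}\sum_{x,y}\chi(x,y)W_Q(y|x)\ge c_1\ \text{ whenever } l(Q)\le\Lambda. \tag{5}$$
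We set $\eta=c_1\rho/3$.

**Theorem 1.** *The rate of the scheme, counting only $m$, is at least $C-3L^{-\alpha}$.*

*Proof.* The rate is
$$\frac{\kappa M(1-9/L)}N=\frac kL\Big(1-\frac{\nu-1}{L^2}\Big)\Big(1-\frac9L\Big)\ge C-2L^{-\alpha}-O(1/L).\qquad∎$$

## V. Reliability

We first show that a decoder with a margin has essentially one possible output when its input symbols are independent. This is a consequence of the blowing-up phenomenon [16].

**Lemma 4.** *Let $Y^N$ have independent coordinates. Let $D$ be a decoder such that any two words with distinct outputs other than $\bot$ are at Hamming distance at least $\Delta$. Then there is a message $m^*$ with*
$$\Pr\big[D(Y^N)\notin\{m^*,\bot\}\big]\le2e^{-\Delta^2/2N}.$$

*Proof.* Order the decoding regions of the messages as $\mathcal A_1,\mathcal A_2,\dots$ by decreasing probability, and let $m^*$ belong to $\mathcal A_1$. Let $\mathcal A$ and $\mathcal B$ be the unions of the odd and the even regions. Then
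$$\Pr[\mathcal A]\ge\Pr[\mathcal B]\ge\Pr[\mathcal A\setminus\mathcal A_1].$$
We may assume that $\Pr[\mathcal B]>0$. The function $d_H(\cdot,\mathcal A)$ is $1$-Lipschitz, vanishes on $\mathcal A$, and is at least $\Delta$ on $\mathcal B$. Let $\mu$ be its mean. McDiarmid's inequality [17] gives
$$\Pr[\mathcal A]\Pr[\mathcal B]\le e^{-2\mu^2/N}\,e^{-2(\Delta-\mu)_+^2/N}\le e^{-\Delta^2/N}.$$
The probability in the lemma is at most $2\Pr[\mathcal B]\le2e^{-\Delta^2/2N}$. ∎

Next we consider the beacon. Under an ideal key, the expected score at a position with beacon letter $w$ and state $s$ is
$$h(w,s)=\sum_{x,y}\big((1-\rho)P(x)+\rho\,\mathbf 1[x=w]\big)W(y|x,s)\chi(w,y).$$
Let $\bar h(s)$ be its average over $w\in\mathcal X$, and put $\psi(w,s)=\bar h(s)-h(w,s)$. By (5), every admissible state sequence satisfies
$$\sum_i\bar h(s_i)\ge3\eta N. \tag{6}$$
Both $\chi$ and $\psi$ are bounded by $2$ in absolute value and have mean zero in their first argument.

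We need the list-decoding algorithm of Guruswami and Sudan [18]. Given $n_0$ distinct points of $\mathbb F^2$, it finds in polynomial time all polynomials of degree at most $\lambda$ that pass through more than $\sqrt{\lambda n_0}$ of them.

**Lemma 5.** *With probability at least $1-2^{-2L}$ over $T$, the following holds for $\xi=\chi$ with every $z\in\mathcal Y^N$, and for $\xi=\psi$ with every $z\in\mathcal S^N$. The set*
$$\Big\{r:\sum_i\xi(w_i(r),z_i)\ge\eta N\Big\}$$
*has size $N^{O(1)}$ and can be computed in polynomial time.*

*Proof.* Put $n=L^{12}$. Given a segment $z^n$, call $u\in\mathbb F$ *heavy* if $\sum_{i\le n}\xi(T(u)_i,z_i)\ge\eta n/2$. By Hoeffding's inequality this has probability at most $e^{-\eta^2n/32}\le e^{-cL^2}$, independently for different $u$. Since $|\mathbb F|\le2^L$, the probability that some segment has $L^{11}$ heavy values is at most
$$2^{O(L^{12})}\,2^{L\cdot L^{11}}\,e^{-cL^{13}}\le2^{-2L}.$$

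Suppose this does not happen. The heavy values of the $N/n$ segments of $z$, paired with their evaluation points, form $n_0\le N/L$ points. Each segment contributes at most $2n$ to the score. A label in the set therefore takes a heavy value on at least a fraction $\eta/4$ of the segments, and so passes through at least $cN/L^{17}$ of the points. This exceeds $\sqrt{\lambda n_0}\le N/L^{18}$. We run the algorithm of [18] and keep the labels whose score is large enough. ∎

From now on we fix a table $T$ as in Lemma 5. For a state sequence $s$, let $\mathcal B_s$ be the set given by the lemma for $\xi=\psi$ and $z=s$. Put $E=N/L^{11}$. In the next theorem the overwritten word is transmitted even if it violates the input constraint.

**Theorem 2.** *Fix $m$, an admissible $s$, and a label $r\notin\mathcal B_s$. Send $(r,m)$ with an ideal key $\omega$, and let $\bar X=\bar x(\omega,m)$.*

*(a) Except with probability $\frac12e^{-E}$, the transmitted word satisfies the input constraint and $(r,m)$ is a candidate.*

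*(b) Let $\omega'$ be any fixed key. Except with probability $\frac12e^{-E}$, if $m'=D_{\omega'}(Y)\ne\bot$ and $\bar x(\omega',m')$ is typical, then $\bar X$ beats $\bar x(\omega',m')$.*

*Proof.* The pairs $(\bar X_i,Y_i)$ are independent, because $\bar X$ is i.i.d. and positions are overwritten independently. Every failure probability below is at most $N^{O(1)}e^{-cN/L^{10}}$. Since $L^{40}\le N\le2^L$, a constant number of such terms sum to at most $\frac12e^{-E}$.

(a) By Hoeffding's inequality, $\bar X$ is typical and $|\mathcal O|\le N/L^4=M/L$, except with probability $O(e^{-N/L^8})$. The cost per letter is then at most $g(P)+O(L^{-3})\le\Gamma$.

By (6) and the definition of $\mathcal B_s$, the beacon score of $r$ has mean at least $2\eta N$. Hence $r$ is listed, except with probability $e^{-\eta^2N/2}$.

To analyze $D_\omega$, first suppose that nothing is overwritten. Let $Q$ be the type of $s$, so that $l(Q)\le\Lambda$. If the states seen by the frames were i.i.d. with law $Q$, Lemmas 2 and 3 would show that the frames fail independently, each with probability at most $1/L$. More than $2M/L$ failures would then have probability at most $e^{-2M/L^2}$.

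In fact the permutation makes the states uniform on the type class of $Q$. This is the i.i.d. law conditioned on an event of probability at least $(N+1)^{-|\mathcal S|}$, so the bound grows by at most the reciprocal factor, as in [3]. Overwriting affects at most $M/L$ further frames. Thus at most $3M/L$ frames are wrong, and $D_\omega(Y)=m$.

(b) By (3), Lemma 4 applies to $D_{\omega'}$ with $\Delta=3M/L=3N/L^4$. Except with probability $2e^{-4N/L^8}$, its output is $\bot$ or one fixed message $m^*$. The word $x'=\bar x(\omega',m^*)$ is not random. If it is not typical, there is nothing more to prove, so suppose that it is.

Position $i$ is overwritten with probability $\rho$. By (4),
$$\mathsf E\,\sigma(\bar X_i,x_i',Y_i)\ \ge\ \frac1{P(x_i')}\sum_{x,y}\phi(x,x_i',y)W(y|x,s_i)-O(\rho L^2)\ \ge\ \frac{f(x_i')}{P(x_i')}-l(s_i)-O(L^{-3}).$$
We have $f(x')/P(x')=O(L)$, and the letter frequencies of $x'$ are within $L^{-3}$ of $P$. Summing over $i$ and using Lemma 3 gives
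$$\sum_i\mathsf E\,\sigma(\bar X_i,x_i',Y_i)\ \ge\ N\big(F(P,\phi)-\Lambda-O(L^{-2})\big)\ \ge\ cN/L.$$
The terms are independent and of size $O(L^2)$. By Hoeffding's inequality their sum is positive, except with probability $e^{-cN/L^6}$. ∎

## VI. Derandomization

We now fix one public family of keys that works for all messages and all states at once. The argument follows the elimination technique of [5], with two changes. The family is exponentially large, and the failure events involve pairs of keys.

First we make keys finite. Truncate each dither to $3N$ bits, and generate the permutation by sorting $N$ random $3N$-bit numbers. The matrices and $\mathcal O$ need only finitely many bits, since $\rho$ is dyadic. A key is then a string of $\Omega=O(N^2)$ uniform bits.

The encoder and decoder use a dither only to compare its two shifts with one of at most $2^\nu$ possible values of $p_i$. Truncation changes one of these comparisons with probability at most $2^{\nu+1-3N}$. Take a union bound over the $bN$ dithers and over ties in the sorting. A finite key then defines the same encoder and decoder as an ideal one, except with probability $2^{-N}$. Theorem 2 therefore holds for finite keys with $e^{-E}$ in place of $\frac12e^{-E}$.

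Draw a uniformly random polynomial of degree less than $2N$ over $\mathbb F_{2^\Omega}$, and let $\omega_r$ be its value at $r$, padded with zeros. Any $2N$ of these keys are independent and uniform. The code is specified by this polynomial and the table $T$, both of which are known to the jammer.

**Theorem 3.** *With probability at least $1-2^{-L}$ over the choice of the code, the following holds for every $m$ and every admissible $s$. If $r$ is uniform, the decoder fails to output $(r,m)$ with probability at most $2^{-N/L^{36}}$.*

*Proof.* Fix $T$ as in Lemma 5, and fix $m$ and $s$. For given keys, let $\epsilon_r$ be the probability over the channel noise that the conclusion of Theorem 2(a) fails with $\omega=\omega_r$. For $r'\ne r$, let $\epsilon_{r,r'}$ be the corresponding probability for part (b) with $\omega'=\omega_{r'}$. The first depends only on $\omega_r$, and the second only on $\omega_r$ and $\omega_{r'}$.

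Call a label $r\notin\mathcal B_s$ *bad* if $\epsilon_r>e^{-E/2}$, or if $\epsilon_{r,r'}>e^{-E/2}$ for some $r'\neq r$. Its *witness* is $r$ itself in the first case and such an $r'$ in the second. By Markov's inequality, the first event has probability at most $e^{-E/2}$ over $\omega_r$. So does the second, for any given $r'$ and any value of $\omega_{r'}$.

Suppose there are $3N$ bad labels. Join each of them to its witness whenever that witness is another of these labels. Every subgraph of this graph has no more edges than vertices, so the graph is $3$-colorable. We can therefore select $N$ bad labels, none of which is the witness of another.

There are at most $2^{2\lambda N}$ ways to specify $N$ such labels and their witnesses. Each choice involves at most $2N$ keys, which are independent. Conditioned on the keys of the witnesses that are not selected, the $N$ events are independent. The probability of $3N$ bad labels is thus at most
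$$2^{2\lambda N}e^{-EN/2}\le e^{-EN/4}.$$
There are at most $(|\mathcal X||\mathcal S|)^N$ pairs $(m,s)$. Except with probability $2^{-N}$, every pair therefore has fewer than $3N$ bad labels. Adding the failure probability of Lemma 5 gives less than $2^{-L}$.

Now let $r$ be neither bad nor in $\mathcal B_s$. Since $\epsilon_r<1$, its word satisfies the input constraint and is not replaced. If none of the failure events occurs, $(r,m)$ is a candidate and beats every other one. The error probability for this label is thus at most $2^\lambda e^{-E/2}$. Averaging over $r$ gives at most
$$(3N+|\mathcal B_s|)\,2^{-\lambda}+2^\lambda e^{-E/2}\le2^{-N/L^{36}},$$
where we used $|\mathcal B_s|\le N^{O(1)}\le2^{O(L)}$. ∎

If $(r,m)$ is regarded as the message, Theorem 3 gives a deterministic code with small average error, which is the setting of (2). If the sender instead draws $r$ privately, the bound holds for each $m$, even when the jammer knows $m$.

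## VII. Efficiency

It remains to bound the running times. The degrees of the polynomials below may depend on the channel alphabets.

**Proposition 1.** *The code can be sampled in time polynomial in $N$.*

*Proof.* The pair $(P,\phi)$ of Lemma 3 ranges over a grid with $L^{O(1)}$ points. Among the points that satisfy the three displayed inequalities of that lemma, we choose one that maximizes $\min_{l(Q)\le\Lambda}I(P,W_Q)$ to within $1/L$. The minimum is evaluated on a grid of distributions $Q$.

Every such $P$ is feasible in (2), because $\Lambda_0(P)\ge F(P,\phi)$. By Lemma 3, the value found is therefore within $O(L^{-1}\log L)$ of $C$. This suffices for Lemma 2 and determines a valid $k$. The function $\chi$ does not depend on $N$. Finally, the table, the key polynomial and the required finite fields have polynomial-size descriptions and can be generated in polynomial time. ∎

**Proposition 2.** *The encoder and decoder run in time polynomial in $N$.*

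*Proof.* A key is obtained by one polynomial evaluation. The probabilities $p_i$ and $\pi_i$ are rational numbers with $O(L\log L)$ bits, and successive cancellation computes them exactly in time $L^{O(1)}$. The frame decoder makes $L^{O(|\mathcal S|)}$ runs, each using Gaussian elimination on systems of size $O(L)$. The Reed–Solomon code is decoded within half its minimum distance. By Lemma 5, step 1 of the decoder takes polynomial time and returns polynomially many labels. Each label requires one keyed decoding and one keyed encoding, and each pair of candidates requires one sum of $N$ scores. ∎

## VIII. Comparison with the Guruswami–Smith Method

From [6] we take the plan of scrambling the payload with a key and conveying that key inside the same transmission. The difference lies in the treatment of forged keys. For bit flips, Guruswami and Smith protect the hidden control blocks with a code that detects additive tampering, so the receiver recovers the key uniquely. For a general AVC the jammer may be able to produce a valid announcement of another key, and even a valid codeword under it. Our decoder admits such forgeries to its list and rejects them in step 3.

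That step is a linear form of the pairwise comparison of codewords in [2]. There, the unstructured random codebook guarantees that a competitor is nearly independent of the transmitted word, given the state. Here the same independence comes from the exact shaper and Lemma 4, which require of the code only the margin (3). This is what permits the use of a structured, efficiently decodable code.

Table I summarizes the comparison. The codes of [6] have the advantage of being explicit, while ours are sampled at random and we know no efficient way to certify a sample. We have made no attempt to optimize the exponents, which are far too large for practical use.

**Table I.** Codes for AVCs with a state constraint and no shared randomness.

| Scheme | Channels | Rate | Decoding time |
|---|---|---|---|
| Csiszár–Narayan [2] | All satisfying (1) | Capacity | Exponential |
| Guruswami–Smith [6] | Bit flips | Capacity, for each fixed gap | Polynomial |
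| Dey et al. [7] | A strongly nonsymmetrizable class | Capacity for various such channels | Polynomial |
| This work | All satisfying (1) | $C-N^{-\Omega(1)}$ | Polynomial |

## IX. Discussion

Running a polarization extractor in reverse supplies the input distribution required by (2) at an inverse polynomial loss in rate. When done exactly, it also makes each codeword independent noise to every decoder that holds a different key. Together these properties give polynomial-time codes at the capacity of every discrete AVC satisfying (1).

### A. Possible Modifications

The parameter $L$ trades rate against reliability. Taking $L$ of order $\log N$ gives a vanishing gap and error probability $2^{-N/(\log N)^{O(1)}}$, while $L=N^{1/40}$ gives the smallest gap our bounds allow. Polar codes enter only through Lemmas 1 and 2, so another inner code with exactly i.i.d. codewords and the same error guarantee could take their place. Whether the random key polynomial can be replaced by an explicit map remains open.

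### B. Applications

A simple example is the adder AVC of [2], with binary $x$ and $s$, output $y=x+s\in\{0,1,2\}$, and cost $l(s)=s$. Its only symmetrizing kernel is $s=x'$, so $\Lambda_0(P)=P(1)$. For $\frac12<\Lambda<1$ the jammer can symmetrize the uniform input within its budget. Shaping is then needed for any positive rate, even without an input constraint.

For this channel the choice $\phi(x,x',y)=(x-x')(y-1)$ gives $F(P,\phi)=P(1)$. Step 3 of the decoder becomes the rule that $x$ beats $x'$ if
$$\sum_i(x_i-x_i')(y_i-1)>0.$$

It would be interesting to extend the scheme to Gaussian and multiple-access AVCs. Jammers who observe the transmission appear to require a new idea, since the output symbols in Lemma 4 are then no longer independent.
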